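\documentclass[a4paper,12pt]{amsart}

\usepackage{amsfonts, amssymb, amsthm, amsmath}
\usepackage[colorlinks,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmm}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\oP}{\overline{\Phi}}
\newcommand{\ob}{\overline{b}}

\begin{document}

\title[A transfer theorem for Frobenius extensions]{A short proof of a corrected
transfer theorem for Frobenius extensions}
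\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Launois and Topley stated that a free-filtered extension of algebras is Frobenius
exactly when its associated graded extension is. We show that, with their
definitions, each implication can fail. We prove a corrected equivalence, valid for
every free-filtered extension, by comparing the dimensions of filtered pieces. No
Rees algebra is involved. For a central subalgebra this gives their lifting
implication in full, and it gives their equivalence unchanged if the associated
graded algebra is also a domain.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be an arbitrary field, and let $\cR$ be a $\kk$-algebra which is free of
finite rank as a left module over a subalgebra $\cS$. One calls $\cS \subseteq \cR$
a Frobenius extension when there is an isomorphism of $\cR$-$\cS$-bimodules
$\cR \cong \Hom_\cS(\cR,\cS)$. Brown--Gordon--Stroppel \cite{BGS08} established this
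property for Cherednik, Hecke and quantum algebras over large central subalgebras,
by calculating with PBW bases. It is natural to try to make such calculations in an
associated graded algebra instead. Bongale \cite[Theorem~2]{Bo67} showed that the
Frobenius property lifts from $\gr\cR$ to $\cR$ when $\cS = \kk$ and the filtration
is connected, and Walton--Yadav \cite{WY21} extended this to monoidal categories.

Launois and Topley \cite{LT17} consider filtrations by a totally ordered, finitely
generated abelian group $G$. They call an extension free-filtered when $\cR$ has an
$\cS$-basis compatible with the filtration, and their main theorem is the following
assertion.\footnote{All our comments and references concern the arXiv text of
\cite{LT17}.}
\begin{enumerate}
\item[(LT)] \emph{A free-filtered extension $\cS \subseteq \cR$ is Frobenius
precisely when $\gr\cS \subseteq \gr\cR$ is Frobenius with a homogeneous Frobenius
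form.}
\end{enumerate}
Their argument lifts a form from $\gr\cR$ to $\cR$ in one direction. In the other it
passes to a Rees algebra and then reduces modulo a central ideal.

Our aim is to give a simpler proof. However, \emph{(LT) cannot be proved as it
stands, because both implications are false}, even for $G = \Z$.
\begin{itemize}
\item Filter $\kk[x]$ by placing $x, x^2, x^3$ in degree one. Then
$\kk[x^3] \subseteq \kk[x]$ is Frobenius, but the associated graded extension is not
(Example~\ref{nodescent}).
\item In the enveloping algebra of the Lie algebra $[h,x] = x$, take the subalgebra
generated by $h$ and $x^2$. This extension is not Frobenius, but the associated
graded extension is (Example~\ref{nolift}).
\end{itemize}
The first failure occurs because the inverse of a filtered bijection need not be
filtered. The second occurs because a lift of a bimodule map may be linear on one
side only. Once these two points are taken into account, an equivalence remains
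which needs no further hypothesis.

To state it, call a left $\cS$-linear map $\Phi : \cR \to \cS$ a \emph{form}, and
call it \emph{non-degenerate} if $r \mapsto (q \mapsto \Phi(qr))$ is a bijection
$\cR \to \Hom_\cS(\cR,\cS)$. A \emph{Frobenius form} is a non-degenerate form which
is also right $\cS$-linear. We write $G$ additively.

\begin{thmm}
Let $\cS \subseteq \cR$ be a free-filtered extension, let $D$ be the multiset of
degrees of a free-filtered basis, and let $d \in G$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\gr\cS \subseteq \gr\cR$ has a non-degenerate homogeneous form of
degree $d$;
\item[(b)] $\cS \subseteq \cR$ has a non-degenerate form of degree $d$, and
$D + d = -D$;
\item[(c)] there is an isomorphism of left $\cR$-modules
$\cR \to \Hom_\cS(\cR,\cS)$ which carries each $\cR_g$ onto the space of forms of
degree at most $g+d$.
\end{enumerate}
If $\gr\cR$ is a domain and $\gr\cS$ is left Ore (for example commutative, or left
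noetherian), then the condition $D + d = -D$ may be omitted from (b).
\end{thmm}

When $\cS$ is central, non-degenerate forms and Frobenius forms are the same thing.
In that case the lifting half of (LT) holds without restriction, the descending half
holds once the isomorphism is required to respect filtrations in both directions,
and (LT) holds exactly as stated if $\gr\cR$ is a domain (Corollary~\ref{transfer}).
The two examples show that neither ``central'' nor ``domain'' can be deleted from
the last statement. For arbitrary $\cS$ the lifting half holds up to a twist, which
we describe in Proposition~\ref{twist}.

Our method is to write $r \mapsto (q \mapsto \Phi(qr))$ in coordinates and to use
the fact that an injection between vector spaces of the same finite dimension is
bijective. Both directions follow at once, with no Rees algebras, central reductions
or ideals in the kernel of $\Phi$. The ingredients are classical.
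Lemma~\ref{linear} is a version of the usual comparison of a filtered map with its
graded map; compare \cite[\S7.6]{MR01}. The idea of lifting the form, and of
comparing $D$ with $-D$, is in \cite{LT17}. In commutative algebra the Gorenstein
property is known not to pass to associated graded rings in general. Our symmetry
condition parallels the criterion for Artin algebras in \cite{Ia94}, and our use of
the domain hypothesis is like Stanley's in \cite[Theorem~4.4]{St78}.

Sections~\ref{prelim} and~\ref{forms} contain the definitions and two elementary
lemmas. In Section~\ref{proofs} we prove the Main Theorem and add two complements,
one of which is an independent proof, by a single determinant, of the transfer for
central subalgebras. Section~\ref{apps} contains an application and the two
counterexamples.

\section{Preliminaries on filtrations}\label{prelim}

\subsection{Filtered vector spaces}
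Fix a totally ordered abelian group $G$. A \emph{filtered space} is a vector space
$\cV$ with an increasing family of finite dimensional subspaces
$(\cV_g \mid g \in G)$, such that for each $v \neq 0$ there is a least $g$ with
$v \in \cV_g$, called the \emph{degree} of $v$. These properties are among the
standing conventions of \cite[\S2.2]{LT17}. We shall not need the filtration to be
proper, nor $G$ to be finitely generated.

Put $\cV_{<g} := \sum_{h<g}\cV_h$ and $V^g := \cV_g/\cV_{<g}$, and let
$\gr\cV := \bigoplus_g V^g$. The subspaces $\cV_h$ with $h \leq g$ form a finite
chain, so that
\begin{equation}\label{dims}
\dim\cV_g = \sum_{h \leq g}\dim V^h.
\end{equation}

\begin{lem}\label{linear}
Let $f : \cV \to \cW$ be a linear map of filtered spaces with
$f(\cV_g) \subseteq \cW_g$ for all $g$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\gr f$ is bijective;
\item[(ii)] $f$ maps $\cV_g$ bijectively onto $\cW_g$ for all $g$;
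\item[(iii)] $f$ is bijective and $\dim\cV_g = \dim\cW_g$ for all $g$;
\item[(iv)] $f$ is bijective and $\gr f$ is injective.
\end{enumerate}
\end{lem}
\begin{proof}
Injectivity of $\gr f$ means that $f$ sends each non-zero vector to a non-zero
vector of the same degree. Hence (iv) implies (ii). Under (i) the map $f$ is
injective and $\dim\cV_g = \dim\cW_g$ by (\ref{dims}), so (i) implies (ii). Likewise
(iii) implies (ii). Conversely, (ii) gives (iii). It also shows that $f$ maps
$\cV_{<g}$ bijectively onto $\cW_{<g}$, which gives (i) and (iv).
\end{proof}

\subsection{Free-filtered extensions}
From now on $\cR$ is a non-zero algebra and a filtered space, with $1 \in \cR_0$,
$\cR_g\cR_h \subseteq \cR_{g+h}$, and $\cR_g = 0$ for $g < 0$. A subalgebra $\cS$ is
filtered by $\cS_g := \cS \cap \cR_g$, and we write
$S := \gr\cS \subseteq R := \gr\cR$.

\begin{defn}
The extension $\cS \subseteq \cR$ is \emph{free-filtered} if there are a left
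$\cS$-basis $b_1,\dots,b_n$ of $\cR$ and elements $d_1,\dots,d_n \in G$ such that
\begin{equation}\label{basis}
\cR_g = \bigoplus_{i=1}^n \cS_{g-d_i}\,b_i \quad \text{for all } g \in G.
\end{equation}
We write $D$ for the multiset $\{d_1,\dots,d_n\}$. As in \cite[\S4.4]{LT17}, the
rank $n$ is finite.
\end{defn}

Dividing (\ref{basis}) by the terms of lower degree shows that the classes
$\ob_i \in R^{d_i}$ form an $S$-basis of $R$. Thus $S \subseteq R$ is
\emph{free-graded}, of the same rank. Conversely, any lift of a finite homogeneous
$S$-basis of $R$ satisfies (\ref{basis}), by Lemma~\ref{linear} applied to the map
$(s_i) \mapsto \sum s_i b_i$.

The next lemma shows in particular that $D$ does not depend on the basis; compare
\cite[Lemma~2.4]{LT17}.

\begin{lem}\label{multiset}
Finite multisets $E, F$ of elements of $G$ are equal if and only if
$\sum_{a \in E}\dim\cS_{g-a} = \sum_{a \in F}\dim\cS_{g-a}$ for all $g \in G$.
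\end{lem}
\begin{proof}
Cancel the common members of $E$ and $F$. If any members remain, let $g$ be the
least of them. Then one sum is at least $\dim\cS_0 > 0$ and the other is zero.
\end{proof}

\section{Frobenius extensions and their forms}\label{forms}

In this section and the next, $\cS \subseteq \cR$ is free-filtered with basis
$b_1,\dots,b_n$.

\subsection{Non-degenerate forms}\label{gram}
The space of forms $\cR^\vee := \Hom_\cS(\cR,\cS)$ is an $\cR$-$\cS$-bimodule, with
$(r\Phi)(q) := \Phi(qr)$ and $(\Phi s)(q) := \Phi(q)s$. Every homomorphism of left
$\cR$-modules $\cR \to \cR^\vee$ is $r \mapsto r\Phi$ for a unique form $\Phi$. It
is bijective when $\Phi$ is non-degenerate, and it is right $\cS$-linear if and only
if $\Phi$ is. So $\cS \subseteq \cR$ is a Frobenius extension if and only if it has
a Frobenius form. The same remarks apply to $S \subseteq R$, which is called a
\emph{free-graded Frobenius extension} if it has a homogeneous Frobenius form.

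If $\cS$ is central then every form is right $\cS$-linear, and $r \mapsto r\Phi$ is
an $\cS$-linear map with matrix $(\Phi(b_ib_j))$. In this case $\Phi$ is a Frobenius
form if and only if $\det(\Phi(b_ib_j))$ is a unit of $\cS$.

\subsection{The symbol of a form}\label{symbol}
Let $\cR^\vee_g$ consist of the forms $\Phi$ with $\Phi(\cR_h) \subseteq \cS_{g+h}$
for all $h$. By (\ref{basis}), the map $\Phi \mapsto (\Phi(b_i))_i$ gives
identifications
\begin{equation}\label{dual}
\cR^\vee = \cS^n, \qquad \cR^\vee_g = \bigoplus_{i=1}^n \cS_{g+d_i}.
\end{equation}
In particular $\cR^\vee$ is a filtered space, and each non-zero form $\Phi$ has a
degree $d$. The induced maps $R^h \to S^{h+d}$ make up a non-zero homogeneous form
$\oP : R \to S$ of degree $d$, the \emph{symbol} of $\Phi$. If $\Phi$ is right
$\cS$-linear then $\oP$ is right $S$-linear.

The value $\oP(\ob_i)$ is the class of $\Phi(b_i)$ in $S^{d+d_i}$. Since the values
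$\Phi(b_i)$ can be chosen freely, \emph{every non-zero homogeneous form is a
symbol}.

\section{Proof of the transfer results}\label{proofs}

\subsection{Comparing a form with its symbol}

\begin{prop}\label{key}
Let $\Phi$ be a non-zero form of degree $d$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\oP$ is non-degenerate;
\item[(ii)] $r \mapsto r\Phi$ maps $\cR_g$ bijectively onto $\cR^\vee_{g+d}$ for all
$g$;
\item[(iii)] $\Phi$ is non-degenerate and $D + d = -D$;
\item[(iv)] $\Phi$ is non-degenerate and $r \mapsto r\oP$ is injective on $R$.
\end{enumerate}
\end{prop}
\begin{proof}
Filter $\cW := \cS^n$ by $\cW_g := \bigoplus_i \cS_{g+d+d_i}$, so that
$\gr\cW = S^n$. In the coordinates (\ref{dual}), the map $r \mapsto r\Phi$ is
\[
f : \cR \longrightarrow \cW, \qquad
r \longmapsto \big(\Phi(b_1r),\dots,\Phi(b_nr)\big).
\]
It sends $\cR_g$ into $\cW_g$, and $\gr f$ is $r \mapsto (\oP(\ob_i r))_i$, which is
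$r \mapsto r\oP$ in coordinates. By (\ref{basis}) and Lemma~\ref{multiset}, we have
$\dim\cR_g = \dim\cW_g$ for all $g$ if and only if $D = -D-d$. So the four
conditions are those of Lemma~\ref{linear}.
\end{proof}

\subsection{Forms on a domain}

\begin{lem}\label{domain}
Suppose that $R$ is a domain and $S$ is left Ore. Then $r \mapsto r\phi$ is
injective for every non-zero form $\phi : R \to S$.
\end{lem}
\begin{proof}
Suppose that $\phi(Rr) = 0$ with $r \neq 0$, and choose $y$ with $\phi(y) \neq 0$.
If $sy + \sum s_i\ob_i r = 0$ with $s, s_i \in S$, then applying $\phi$ gives
$s = 0$, and cancelling $r$ gives $s_i = 0$ for all $i$. Thus $R \cong S^n$ contains
$n+1$ linearly independent elements. This is impossible, as we see by tensoring with
the division ring of left fractions of $S$.
\end{proof}

\subsection{The transfer theorem}

\begin{proof}[Proof of the Main Theorem]
Every non-zero homogeneous form is a symbol, so (a) says that some $\Phi$ of degree
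$d$ satisfies Proposition~\ref{key}(i). Condition (b) says the same of (iii). An
isomorphism as in (c) is $r \mapsto r\Phi$, where $\Phi$ has degree $d$ because $1$
has degree $0$, so (c) says the same of (ii). Hence (a), (b) and (c) are equivalent.
If $R$ is a domain and $S$ is left Ore, then every non-degenerate form satisfies
(iv) by Lemma~\ref{domain}, and therefore satisfies (iii).
\end{proof}

Keeping track of right linearity gives the statements about Frobenius forms.

\begin{cor}\label{transfer}
Let $\cS \subseteq \cR$ be a free-filtered extension.
\begin{enumerate}
\item[(1)] Suppose that $S \subseteq R$ has a homogeneous Frobenius form $\phi$ of
degree $d$. Then $D + d = -D$, and every form with symbol $\phi$ is non-degenerate.
If $\cS$ is central, each of these is a Frobenius form of degree $d$.
\item[(2)] Suppose that $\cS \subseteq \cR$ has a Frobenius form $\Phi$ of degree
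$d$. Then $\oP$ is a homogeneous Frobenius form if and only if $D + d = -D$. This
equality always holds when $R$ is a domain and $S$ is left Ore.
\item[(3)] Suppose that $\cS$ is central and $R$ is a domain. Then
$\cS \subseteq \cR$ is a Frobenius extension if and only if $S \subseteq R$ is a
free-graded Frobenius extension, and the ranks and degrees agree.
\end{enumerate}
\end{cor}
\begin{proof}
Parts (1) and (2) follow from Proposition~\ref{key} and Lemma~\ref{domain}, together
with the remarks on right linearity in Section~\ref{forms}. Part (3) combines them,
since $S$ is then commutative.
\end{proof}

\subsection{Central subalgebras}
For central $\cS$ a single equation can replace the condition $D + d = -D$, and the
proof uses neither of the lemmas of Section~\ref{prelim}. Leading terms of
determinants are used in the same way for discriminants in \cite[\S4]{CPWZ16}.

\begin{prop}\label{determinant}
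Suppose that $\cS$ is central. Let $\Phi$ be a non-zero form of degree $d$, and put
$e := nd + 2(d_1 + \cdots + d_n)$. Then $\oP$ is a Frobenius form if and only if
$\Phi$ is a Frobenius form and $e = 0$.
\end{prop}
\begin{proof}
Put $\Delta := \det(\Phi(b_ib_j))$ and $\delta := \det(\oP(\ob_i\ob_j))$. Since
$\Phi(b_ib_j) \in \cS_{d+d_i+d_j}$, every term in the expansion of $\Delta$ lies in
$\cS_e$, and the class of $\Delta$ in $S^e$ is $\delta$. The grading of $S$ is
non-negative, so $\delta$ can be a unit only if $e = 0$. In that case
$\Delta = \delta$ in the finite dimensional algebra $\cS_0 = S^0$, where every
element is a unit or a zero divisor. So $\Delta$ is a unit of $\cS$ if and only if
$\delta$ is a unit of $S$. Now apply \S\ref{gram}.
\end{proof}

\subsection{Non-central subalgebras}
In general the Frobenius property lifts up to a twist. When the map $\beta$ below is
an automorphism of $\cS$, one obtains a Frobenius extension of the second kind in
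the sense of Nakayama--Tsuzuku \cite{NT60}.

\begin{prop}\label{twist}
Let $\Phi$ be a form whose symbol is a Frobenius form. There is a unique algebra
homomorphism $\beta : \cS \to \cR$ with $\Phi(q\beta(s)) = \Phi(q)s$ for all
$q \in \cR$ and $s \in \cS$, and $\beta(s) - s \in \cR_{<g}$ for $s \in \cS_g$. The
extension $\cS \subseteq \cR$ is Frobenius if and only if there is a unit
$u \in \cR$ with $\beta(s) = u^{-1}su$ for all $s \in \cS$.
\end{prop}
\begin{proof}
By Proposition~\ref{key} the form $\Phi$ is non-degenerate, so the equation
$\beta(s)\Phi = \Phi s$ defines a linear map $\beta$ with $\beta(1) = 1$. It is
multiplicative because $\beta(s)\beta(s')\Phi = \beta(s)\Phi s' = \Phi ss'$. Let $d$
be the degree of $\Phi$, and let $s \in \cS_g$. Since $\oP$ is right $S$-linear, the
form $(\beta(s)-s)\Phi = \Phi s - s\Phi$ lies in $\cR^\vee_{<g+d}$. Hence
$\beta(s) - s \in \cR_{<g}$ by Proposition~\ref{key}(ii). Finally, the
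non-degenerate forms are the $u\Phi$ with $u$ a unit, and $u\Phi$ is right
$\cS$-linear if and only if $su\Phi = u\Phi s = u\beta(s)\Phi$ for all $s$.
\end{proof}

\section{An application and two counterexamples}\label{apps}

\subsection{Deformations of quantum affine space}
The next statement is the transfer step needed for quantum Schubert varieties and
modular finite $W$-algebras in \cite[Theorems~5.2 and~5.4]{LT17}. That step is
therefore unaffected by the counterexamples. We do not revisit
\cite[Corollary~4.5 and Theorem~5.9]{LT17}, whose proofs use the descending
implication.

\begin{cor}
Let $\cS$ be a central subalgebra of a filtered algebra $\cR$. Suppose that $R$ is a
quantum affine space on homogeneous generators $x_1,\dots,x_m$, whose parameters are
$\ell$th roots of unity, and that $S = \kk[x_1^\ell,\dots,x_m^\ell]$. Then
$\cS \subseteq \cR$ is a free-filtered Frobenius extension of rank $\ell^m$.
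\end{cor}
\begin{proof}
The monomials $x^a = x_1^{a_1}\cdots x_m^{a_m}$ with $0 \leq a_i < \ell$ form a
homogeneous $S$-basis of $R$, so $\cS \subseteq \cR$ is free-filtered. As in
\cite[Proposition~3.7]{LT17}, let $\phi$ take the coefficient of
$x_1^{\ell-1}\cdots x_m^{\ell-1}$. Then $\phi(x^ax^b)$ is a non-zero scalar if
$a_i + b_i = \ell-1$ for all $i$, and is zero otherwise. So $\phi$ is a homogeneous
Frobenius form, and Corollary~\ref{transfer}(1) applies.
\end{proof}

\subsection{The Frobenius property need not descend}
In both of the following examples $G = \Z$, the field is arbitrary, and all the
standing hypotheses of \cite{LT17} hold.

\begin{ex}\label{nodescent}
Let $\cR = \kk[x]$ and $\cS = \kk[x^3]$, and let $\cR_m$ consist of the polynomials
of ordinary degree at most $3m$. Then
\[
\cR_m = \cS_m \oplus \cS_{m-1}x \oplus \cS_{m-1}x^2,
\]
so the extension is free-filtered with $D = \{0,1,1\}$. Let $\Phi$ take the
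coefficient of $x^2$ in the basis $1, x, x^2$. The matrix $(\Phi(x^{i+j}))$ is a
permutation matrix, so the extension is Frobenius.

Let $t, v, w \in R^1$ be the classes of $x^3, x, x^2$. Then $S = \kk[t]$, the
elements $1, v, w$ form an $S$-basis of $R$, and $v^2 = vw = 0$, $w^2 = tv$. For any
form $\phi : R \to S$, homogeneous or not, the determinant of \S\ref{gram} is
\[
\det\begin{pmatrix}
\phi(1) & \phi(v) & \phi(w)\\
\phi(v) & 0 & 0\\
\phi(w) & 0 & t\phi(v)
\end{pmatrix} = -t\,\phi(v)^3.
\]
This is never a unit, so $S \subseteq R$ is not Frobenius.
\end{ex}

\begin{rem}
The faulty step is \cite[Lemma~2.5]{LT17}, according to which a bijection of degree
$d$ between free-filtered modules shifts the multiset of basis degrees by $d$. In
Example~\ref{nodescent} the map $r \mapsto r\Phi$ is a bijection of degree $-1$, but
the two multisets are $\{0,1,1\}$ and $\{0,-1,-1\}$.
\end{rem}

\subsection{The Frobenius property need not lift}
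The next example is modelled on the twisted Frobenius extensions of enveloping
algebras studied by Bell--Farnsteiner \cite{BF93}.

\begin{ex}\label{nolift}
Let $\cR = \kk\langle h,x\rangle/(hx - xh - x)$, with basis $\{h^ax^b\}$ and
filtered by $a + b$. Let $\cS$ be the span of the $h^ax^{2b}$, which is a subalgebra
because $x^2h = (h-2)x^2$. We have $\cR_m = \cS_m \oplus \cS_{m-1}x$, so the
extension is free-filtered. The associated graded extension is the inclusion of
polynomial rings $\kk[h,x^2] \subseteq \kk[h,x]$, for which the coefficient of $x$
is a homogeneous Frobenius form.

Let $\Phi : \cR \to \cS$ be any $\cS$-bimodule map. Put $I := \cS x^2 = x^2\cS$, an
ideal of $\cS$ with commutative quotient $\cS/I = \kk[h]$. Then
\[
\Phi(x) = \Phi(hx - xh) = h\Phi(x) - \Phi(x)h \in I, \qquad
\Phi(x^2) = x^2\Phi(1) \in I.
\]
Since $x\cR = \cR x = \cS x + \cS x^2$, it follows that
$(r\Phi)(x) = \Phi(xr) \in I$ for all $r \in \cR$. So a form with $x \mapsto 1$ is
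never equal to $r\Phi$, and $\cS \subseteq \cR$ is not Frobenius. For the form which
takes the coefficient of $x$, the twist of Proposition~\ref{twist} is given by
$\beta(h) = h+1$ and $\beta(x^2) = x^2$.
\end{ex}

\begin{rem}
We have used the definition of a Frobenius extension in \cite[\S3.1]{LT17}. The
proofs there use instead the criterion \cite[Lemma~3.1]{LT17}. This requires a form
$\Phi$ whose kernel contains no non-zero one-sided ideal, and for which each map
$q \mapsto \Phi(rq)$ is left $\cS$-linear. The latter condition gives
$\Phi((rs - sr)\cR) = 0$ for $r \in \cR$ and $s \in \cS$, and so $rs = sr$. Taken
literally, then, the criterion can hold only for central $\cS$, and
Example~\ref{nolift} contradicts (LT) on that reading too.
\end{rem}

\end{document}
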